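\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{Topological ModMax--AdS Black Holes: Growing Modes, Exact Charge Thresholds, and a Sharp WGC Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the global stability problem for a charged scalar on ModMax--AdS black holes and on Reissner--Nordstr\"om--AdS black holes in every dimension $d+1\geq4$. At any temperature, including zero, a growing mode exists exactly when the static source-free solution has a node. An explicit family of comparison functions then gives sharp thresholds. In four dimensions, a scalar of dimension $\Delta\geq3/2$ and canonical charge $\ee$, in AdS units, destabilizes extremal spherical black holes of every size if and only if $\ee^2\geq\max\{\Delta^2,\,2\Delta^2-6\Delta+3\}$. We also obtain the exact charge below which it destabilizes no spherical black hole of any size or temperature. The local AdS$_2$ Breitenlohner--Freedman condition is necessary and sufficient for planar and hyperbolic horizons, and for spherical horizons with $r_+^2\geq l^2/[6(\Delta-1)]$. It is insufficient for very small spherical horizons. The weak gravity requirement that all extremal black holes be unstable thus becomes an exact inequality for the scalar channel.
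\end{abstract}

\begin{keyword}
ModMax electrodynamics \sep topological AdS black holes \sep extremality \sep charged scalar instability \sep Weak Gravity Conjecture
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

One form of the Weak Gravity Conjecture (WGC) requires extremal black holes to be unstable to the loss of charge \cite{AHMV}. In anti-de Sitter space the charge cannot escape to infinity, but it can pass into a growing scalar cloud outside the horizon \cite{Gubser,HHH,DH}. Whether this happens depends on the size of the black hole in units of the AdS radius $l$. A bound valid for all extremal black holes therefore requires control of a boundary-value problem at every horizon radius.

Noori Gashti, Pourhassan, and Soroushfar \cite{GPS} recently classified the extremal topological AdS black holes of ModMax electrodynamics \cite{Bandos} and fixed their charge normalization. They evaluated the local AdS$_2$ Breitenlohner--Freedman (BF) index \cite{BF} of a charged probe. They left the global radial problem open and accordingly drew no conclusion about stability or the WGC.

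For Maxwell theory the two ends of the family are well understood. Denef and Hartnoll \cite{DH} found numerically that the local bound is the threshold for planar horizons. They proposed it as a weak gravity bound, noting that smaller black holes could require more. Matched expansions for very small black holes give the superradiant threshold $\ee=\Delta$ \cite{Basu,DM}, which Crisford, Horowitz, and Santos \cite{CHS} adopted as the AdS bound. In AdS$_5$ the local bound was found to be sharp for $r_+\geq l$, and the massless phase diagram was mapped by perturbative and numerical methods \cite{DMRS,DFMMMS}. Nakayama and Nomura \cite{NN} compared the conditions at several radii and expected the large-black-hole bound to come from combining all of them. More recently, Lin, Mininno, and Shiu \cite{LMS} proposed a bound based on pair production and repulsion at the horizon, which is strongest for the largest black holes. To our knowledge, a necessary and sufficient condition covering all radii and masses has not been established.

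The existence of the growing modes is a separate issue. The near-horizon criterion conjectured by Durkee and Reall \cite{DR} was proved for a class of gravitational perturbations in the sense of negative canonical energy \cite{HI}. For a charged field, negative energy does not immediately give a growing mode, because the frequency enters the equation both linearly and quadratically; see \cite{LMT} for a recent discussion of the limits of the local test. Faulkner et al.\ \cite{FLMV} found such modes on planar horizons by matched expansions. Zheng \cite{Zheng} constructed them rigorously on certain subextremal AdS$_4$ black holes for negative mass squared, and left open their existence near extremality for a general fixed charge.

The present work settles both questions for a minimally coupled scalar. We reduce the existence of a growing mode to the existence of a static node, including at exact extremality. We then locate nodes with a comparison function adapted to both the throat and the AdS boundary. The principal results are the two sharp thresholds \eqref{eq:all} and \eqref{eq:none}. The derivations are analytic and hold in every dimension.

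\section{Background, probe equation, and charge normalization}\label{sec:model}

We set $G=l=1$ and work in $d+1\geq4$ dimensions. Define
\begin{equation}
u=r_+^2,\qquad y=\left(\frac{r_+}{r}\right)^{d-2},\qquad \beta=\frac{d}{d-2}.
\end{equation}
The backgrounds are
\begin{equation}\label{eq:metric}
\begin{gathered}
\dd s^2=-f\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Omega_k^2,\\
f=r^2(1-y^\beta)+(1-y)(k-\eta\,\cU^2y),
\end{gathered}
\end{equation}
with a compact horizon section of curvature $k\in\{1,0,-1\}$. We assume that $\cU>0$, that $f>0$ for $r>r_+$, and that $r_+$ is a simple or double zero of $f$. The ordinary gauge sector has $\eta=+1$, and the sign-reversed ModAMax sector has $\eta=-1$.

The scalar obeys $D^\mu D_\mu\Phi=\mu^2\Phi$ with $D_\mu=\nabla_\mu-ie_\Phi A_\mu$ and $e_\Phi\neq0$. In the gauge $A_t(r_+)=0$, and after charge conjugation if necessary,
\begin{equation}\label{eq:w}
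w(r)\equiv e_\Phi A_t=\ee\,\cU\,(1-y),\qquad \ee>0.
\end{equation}
For $d=3$ these are the ModMax solutions of \cite{GPS}, with displacement charge $q$ and
\begin{equation}\label{eq:dictionary}
\cU=\frac{qe^{-\gamma/2}}{r_+},\qquad \ee=|e_\Phi|\,l\,e^{-\gamma/2}.
\end{equation}
Thus $\ee$ is the canonical coupling in AdS units. For general $d$ and $\eta=+1$ they are the Reissner--Nordstr\"om--AdS solutions of the Lagrangian $[R+d(d-1)-F^2]/16\pi$ \cite{CEJM}, with $\ee^2=(d-1)e_\Phi^2l^2/[2(d-2)]$. The current and stress tensor of $\Phi$ are quadratic in $\Phi$. A growing scalar mode is therefore a linear instability of the full coupled system.

Put $\Phi=e^{-i\omega t}\phi(r)Y$, where $Y$ is a horizon harmonic with eigenvalue $\lambda\geq0$. Then
\begin{equation}\label{eq:radial}
r^{1-d}\,\partial_r(r^{d-1}f\,\partial_r\phi)
+\left[\frac{(\omega+w)^2}{f}-\mu^2-\frac{\lambda}{r^2}\right]\phi=0.
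\end{equation}
Write $\mu^2=\Delta(\Delta-d)$ with $\Delta>d/2-1$. Standard quantization is $\Delta\geq d/2$, and the remaining range is alternative quantization. The source-free solution is the Frobenius series
\begin{equation}\label{eq:bc}
\phi_\omega=r^{-\Delta}\Big(1+\sum_{n\geq2}c_nr^{-n}\Big).
\end{equation}
The recursion divides by $n(n+2\Delta-d)$, which is positive for $n\geq2$. Hence $\phi_\omega$ is entire in $\omega$, real for real $\omega$, and continuous in the background parameters. We reserve $\phi_0$ for $\omega=\lambda=0$.

A \emph{growing mode} is a solution \eqref{eq:bc} with $\im\omega>0$ that is ingoing at the horizon. We call the black hole \emph{unstable} if such a mode exists for some $\lambda$, and \emph{stable} otherwise.

\section{Extremality and near-horizon geometry}\label{sec:ext}

Since $r_+f'(r_+)=du+(d-2)(k-\eta\,\cU^2)$, extremality means
\begin{equation}
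\eta\,\cU^2=k+\beta u.
\end{equation}
Using $r^2=uy^{1-\beta}$, the extremal lapse then satisfies
\begin{align}
f&=k(1-y)^2+u\left[y^{1-\beta}-(1+\beta)y+\beta y^2\right],\\
f-r^2(1-y^\beta)^2&=k(1-y)^2-uy\left[y^\beta-1+\beta(1-y)\right].
\end{align}
Both square brackets vanish to second order at $y=1$. Taylor's formula gives
\begin{equation}\label{eq:Ph}
f=(1-y)^2P(y),\qquad r^2(1-y^\beta)^2=(1-y)^2\left[P(y)-k+uh(y)\right],
\end{equation}
where
\begin{align}
P(y)&=k+\beta u+u\beta(\beta-1)\int_0^1(1-\tau)(1-\tau+\tau y)^{-\beta-1}\dd\tau,\\
h(y)&=\beta(\beta-1)\int_0^1(1-\tau)\,y\,(1-\tau+\tau y)^{\beta-2}\dd\tau.
\end{align}
On $0<y\leq1$, \emph{the function $P$ is decreasing, and $h$ is positive and increasing}. The last property holds because both $y/(1-\tau+\tau y)$ and $(1-\tau+\tau y)^{\beta-1}$ increase with $y$. For $d=3$ one has simply $P=r^2+2r_+r+3r_+^2+k$ and $h=y^2+2y$.

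Near the horizon $f\simeq(r-r_+)^2/L_2^2$, with $L_2^{-2}=(d-2)^2P(1)/u$. We label extremal black holes by
\begin{equation}\label{eq:sigma}
\sigma\equiv\frac{1}{2dL_2^2}=\sigma_0+\frac{(d-2)^2k}{2du}>0,\qquad \sigma_0=\frac{d-1}{2}.
\end{equation}
In this variable,
\begin{equation}\label{eq:horizon}
\begin{gathered}
P(1)=\frac{2du\,\sigma}{(d-2)^2},\qquad
\cU^2=\frac{|2\sigma-1|}{2\sigma}P(1),\\
k-uh(1)=\frac{2\sigma-d}{2\sigma}P(1).
\end{gathered}
\end{equation}
Spherical horizons fill the range $\sigma>\sigma_0$, with $\sigma\to\infty$ for small radius and $\sigma\to\sigma_0$ for large radius. Planar horizons have $\sigma=\sigma_0$. Charged hyperbolic horizons have $1/2<\sigma<\sigma_0$ for $\eta=+1$, and $0<\sigma<1/2$ on the outer ModAMax branch.

For $\omega=\lambda=0$ the extremal horizon is a regular singular point of Eq.~\eqref{eq:radial}. Its exponents are $-\frac12\pm\nu$, where
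\begin{equation}\label{eq:nu}
\nu^2=\frac14+L_2^2\left[\mu^2-\frac{\ee^2\cU^2}{P(1)}\right]
=\frac{|2\sigma-1|}{4d\sigma^2}\left[B(\sigma)-\ee^2\right]
\end{equation}
and
\begin{equation}\label{eq:B}
B(\sigma)=\frac{\sigma(d\sigma+2\mu^2)}{|2\sigma-1|}.
\end{equation}
For $d=3$, $\nu$ is the index of \cite{GPS}. The local BF condition is $\ee^2\leq B(\sigma)$.

\section{The global radial problem}\label{sec:global}

This section proves the following statement for every background of Sec.~\ref{sec:model}, extremal or not:
\begin{equation}\label{eq:node}
\boxed{\text{the black hole is unstable}\iff\phi_0\text{ has a zero in }(r_+,\infty).}
\end{equation}
When a zero exists, there is a growing mode with $\lambda=0$. The idea is a Kramers--Kronig sum rule. Without growing modes, absorption at the horizon would force the static response to be non-negative, whereas a node supplies a source with negative response.

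\subsection{Boundary terms and the ingoing solution}\label{sec:jost}

Let $x=\int_r^\infty\dd r/f$, so that the AdS boundary is at $x=0$ and the horizon at $x=\infty$. In this section a prime denotes $\partial_x$. For $\psi=r^{(d-1)/2}\phi$, Eq.~\eqref{eq:radial} becomes
\begin{equation}
\mathcal T_\omega\psi\equiv-\psi''+\left[V-(\omega+w)^2\right]\psi=0,
\end{equation}
with
\begin{equation}
V=f\left[\mu^2+\frac{\lambda}{r^2}+\frac{(d-1)\partial_rf}{2r}+\frac{(d-1)(d-3)f}{4r^2}\right].
\end{equation}
The function $w(x)$ is positive, bounded, and decreasing. On any half-line $x\geq x_0>0$,
\begin{equation}\label{eq:decay}
w\leq C/x,\qquad |w'|+|V|\leq C/x^2.
\end{equation}
Indeed, $r-r_+\sim L_2^2/x$ at extremality, and the decay is exponential otherwise.

Let $\psi_\omega=r^{(d-1)/2}\phi_\omega$. Near $x=0$ we have $\psi_0^2\sim x^{2\Delta-d+1}$, which is integrable. Any linear combination of the $\psi_\omega$ has the form $\psi_0a$ there, with $a$ bounded and $a'=O(x)$. All boundary terms at $x=0$ below are built from products $\psi_0^2a_1a_2'=O(x^{2\Delta-d+2})$, and so they vanish. In particular,
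\begin{equation}\label{eq:flux}
\im(\overline{\psi_\omega}\psi_\omega')(x)=-2\im\omega\int_0^x(\re\omega+w)|\psi_\omega|^2 .
\end{equation}

For $\omega$ in $H=\{\im\omega\geq0,\ \omega\neq0\}$, the ingoing solution is $j_\omega=e^{iS}v$, where $S(x)=\int_0^x(\omega+w)$ and
\begin{equation}\label{eq:volterra}
\begin{gathered}
v(x)=1+\int_x^\infty K(x,\tau)\,(V-iw')(\tau)\,v(\tau)\,\dd\tau,\\
K(x,\tau)=\int_x^\tau e^{2i[S(\tau)-S(s)]}\dd s.
\end{gathered}
\end{equation}
The integrand of $K$ has modulus at most one. The range $s\leq2C/|\omega|$ therefore contributes $O(1/|\omega|)$. On the remaining range $w\leq|\omega|/2$, and one integration by parts, using the monotonicity of $w$, again gives $O(1/|\omega|)$. Thus $|K|\leq C\min\{\tau,1/|\omega|\}$.

By Eq.~\eqref{eq:decay}, the Volterra series converges on $x\geq x_0$ and is dominated by the exponential series of $C\int_{x_0}^\infty\min\{\tau,1/|\omega|\}\tau^{-2}\dd\tau$. This integral is $O(\log(1/|\omega|))$ for small $\omega$ and $O(1/|\omega|)$ for large $\omega$. Differentiating Eq.~\eqref{eq:volterra} gives $|v'|\leq C\sup|v|/x$. Hence $j_\omega$ is continuous on $H$ and holomorphic in its interior, and $(v,v')\to(1,0)$ as $x\to\infty$. For some integer $N$, uniformly on $x\geq x_0$,
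\begin{equation}\label{eq:vbounds}
\begin{aligned}
|v|+|v'|&\leq C|\omega|^{-N}&&(|\omega|\leq1),\\
v=1+O(1/|\omega|),\quad v'&=O(1)&&(|\omega|\to\infty).
\end{aligned}
\end{equation}

Growing modes are the zeros with $\im\omega>0$ of the Wronskian
\begin{equation}
J(\omega)=j_\omega\psi_\omega'-j_\omega'\psi_\omega.
\end{equation}
They decay exponentially as $x\to\infty$, and Eq.~\eqref{eq:flux} places them in the superradiant window $-\ee\,\cU<\re\omega<0$.

For real $\omega\neq0$, flux conservation gives $\im(\overline{j_\omega}j_\omega')=\omega$, and hence $\im(\overline{j_\omega}J)=-\omega\psi_\omega$. So $J$ has no real zero in $H$. Evaluating this identity at a point where $\psi_0\neq0$ gives, for $\lambda=0$,
\begin{equation}\label{eq:Jlower}
|J(\omega)|\geq c|\omega|^{N+1}\qquad\text{for small real }\omega\neq0.
\end{equation}

\subsection{No node implies stability}

Suppose that $\psi_0>0$ everywhere and that $\psi$ is a growing mode. The function $m=\psi_0'/\psi_0$ solves a Riccati equation $m'=O(1)-m^2$ on $[1,\infty)$ without blowing up, so it is bounded there. We may therefore multiply the equation for $\psi$ by $\bar\psi$ and integrate by parts with no boundary terms:
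\begin{equation}
\omega^2\int|\psi|^2+2\omega\int w|\psi|^2
=\int\left[\psi_0^2\,|(\psi/\psi_0)'|^2+\frac{\lambda f}{r^2}|\psi|^2\right]\geq0.
\end{equation}
This quadratic equation for $\omega$ has real coefficients and a non-negative discriminant. Thus $\omega$ is real, a contradiction.

\subsection{A node implies a growing mode}

Set $\lambda=0$ and let $x_1$ be the first zero of $\psi_0$, so that $\psi_0'(x_1)<0$. Suppose, for a contradiction, that $J$ has no zero in $H$.

\paragraph{The source}
Take a smooth real bump $\theta$ supported near $x_1$, with $\theta(x_1)=1$. On the function $\psi_0\mathbf 1_{x<x_1}+\epsilon\theta$, the quadratic form of $\mathcal T_0$ equals $2\epsilon\psi_0'(x_1)+O(\epsilon^2)$. This is negative for small $\epsilon>0$, and it stays negative when the corner is smoothed. We obtain a smooth real $\chi$, equal to $\psi_0$ near $x=0$ and to zero for large $x$, with
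\begin{equation}
b\equiv\mathcal T_0\chi\in C_c^\infty(0,\infty),\qquad G_0\equiv\int b\chi<0.
\end{equation}
Define the Green kernel, the driven field, and the response by
\begin{equation}
\cK(x,\tilde x)=\frac{\psi_\omega(x_<)j_\omega(x_>)}{J(\omega)},\qquad
\xi=\int\cK(\cdot,\tilde x)b(\tilde x)\dd\tilde x,\qquad
G(\omega)=\int b\,\xi.
\end{equation}
Then $\mathcal T_\omega\xi=b$, and $G$ is continuous on $H$ and holomorphic in its interior. For large $x$ we have $\xi=\alpha j_\omega$ with a constant $\alpha$. The imaginary part of $\int\bar\xi\,\mathcal T_\omega\xi=\overline{G}$ gives
\begin{equation}\label{eq:passive}
\frac{\im G(\omega)}{\omega}=|\alpha|^2\geq0\qquad\text{for real }\omega\neq0.
\end{equation}

\paragraph{The static limit}
Let $|\omega|\leq1$ and $\pi/6\leq\arg\omega\leq\pi/2$. We have $\mathcal T_\omega(\xi-\chi)=\omega(\omega+2w)\chi$. Pairing with $\overline{\xi-\chi}$ and taking imaginary parts yields
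\begin{equation}
2\im\omega\int(\re\omega+w)|\xi-\chi|^2\leq C|\omega|\,\|\xi-\chi\|_{L^2(\operatorname{supp}\chi)}.
\end{equation}
Since $w$ is bounded away from zero on $\operatorname{supp}\chi$, the field $\xi$ is uniformly bounded in $L^2(\operatorname{supp}\chi)$. Moreover,
\begin{equation}
G_0=\int\chi\,\mathcal T_\omega\xi=\int\xi\,\mathcal T_\omega\chi=G(\omega)-\omega\int(\omega+2w)\chi\xi.
\end{equation}
Therefore
\begin{equation}\label{eq:static}
G(\omega)=G_0+O(|\omega|)\qquad\text{for }\pi/6\leq\arg\omega\leq\pi/2.
\end{equation}

\paragraph{High frequencies}
We claim that $G=O(1/|\omega|)$ as $|\omega|\to\infty$ in $H$. First let $|\re\omega|\geq|\omega|/2$. On $\operatorname{supp}b$, Eq.~\eqref{eq:vbounds} gives $j_\omega'/j_\omega=i\omega+O(1)$, and $|\cK(x,\tilde x)|\leq C|\cK(x,x)|$ for $x\leq\tilde x$. Either $\cK(x,x)=0$, or
\begin{equation}
\cK(x,x)^{-1}=\psi_\omega'/\psi_\omega-i\omega+O(1).
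\end{equation}
By Eq.~\eqref{eq:flux}, $\re\omega\,\im(\psi_\omega'/\psi_\omega)\leq0$ once $|\re\omega|>\sup w$. Hence $|\cK(x,x)|^{-1}\geq|\re\omega|-C$, which gives the claim in this range.

Now let $|\re\omega|\leq|\omega|/2$. Choose a smooth $\rho>0$ equal to $\psi_0$ near $x=0$ and to $1$ for large $x$. Then $V-\rho''/\rho$ is bounded, and for large $|\omega|$
\begin{equation}
\begin{split}
\re G&=\int\rho^2|(\xi/\rho)'|^2+\int\left[V-\frac{\rho''}{\rho}-\re(\omega+w)^2\right]|\xi|^2\\
&\geq\tfrac14|\omega|^2\|\xi\|^2.
\end{split}
\end{equation}
Together with $|G|\leq\|b\|\|\xi\|$, this gives $G=O(|\omega|^{-2})$.

\paragraph{Low frequencies}
At extremality $G$ need not extend analytically to $\omega=0$. We show that it is polynomially bounded there. By Eq.~\eqref{eq:vbounds}, for a suitable $c>0$ the function $-\log|c\,\omega^NJ|$ is non-negative and harmonic in a small upper half-disc. It is continuous up to the boundary except at the origin. By Eq.~\eqref{eq:Jlower}, its boundary values are at most $C\log(1/|\omega|)$.

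The Herglotz representation expresses such a function as the Poisson integral of its boundary values plus a multiple of the Poisson kernel at the origin. The first term is at most $C\log(1/|\omega|)$, and the second is $O(1/|\omega|)$. The product $JG$ is $O(|\omega|^{-N})$, so $|G|\leq Ce^{C/|\omega|}$.

Now $\omega^{2N+1}G$ is bounded near the origin on the real axis by Eq.~\eqref{eq:Jlower}, and on the imaginary axis by Eq.~\eqref{eq:static}. The Phragm\'en--Lindel\"of principle in a sector of opening $\pi/2$ allows any exponential order less than two in $1/\omega$. Applying it in the two quadrants gives
\begin{equation}\label{eq:poly}
|G(\omega)|\leq C|\omega|^{-2N-1}\qquad\text{for small }\omega\in H.
\end{equation}

\paragraph{The sum rule}
Let
\begin{equation}
R(\zeta)=\left(\frac{\zeta^2}{\zeta^2-\zeta+1}\right)^{N+2},\qquad \zeta_0=e^{i\pi/3}.
\end{equation}
The weight $R$ is non-negative on the real line, and $\zeta_0$ is its only pole in the upper half-plane. The high- and low-frequency bounds allow us to close the contour. For every $\epsilon>0$, Eq.~\eqref{eq:passive} gives
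\begin{equation}\label{eq:sumrule}
0\leq\im\int_{-\infty}^{\infty}G(\epsilon\zeta)R(\zeta)\frac{\dd\zeta}{\zeta}
=2\pi\re\operatorname*{Res}_{\zeta=\zeta_0}\frac{G(\epsilon\zeta)R(\zeta)}{\zeta}.
\end{equation}
By Eq.~\eqref{eq:static}, $G(\epsilon\zeta)\to G_0$ uniformly on a small circle around $\zeta_0$ as $\epsilon\to0$. The residues of $R/\zeta$ at $\zeta_0$ and $\bar\zeta_0$ are complex conjugates. They sum to one because $R/\zeta\sim1/\zeta$ at infinity. The right side of Eq.~\eqref{eq:sumrule} therefore tends to $\pi G_0<0$. This contradiction proves Eq.~\eqref{eq:node}.

\section{Exact thresholds and topology dependence}\label{sec:thresholds}

\subsection{Comparison functions}

From now on a prime denotes $\partial_r$. We use Sturm comparison in Riccati form, as in the $S$-deformation and twisted-derivative methods \cite{IK,HW}. Let $p=r^{d-1}f$, and let $W\in C^1(r_+,\infty)$ satisfy $W=sr^d[1+O(r^{-2})]$ at infinity. Define
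\begin{equation}\label{eq:R}
X=\exp\left(-\int\frac{W}{p}\dd r\right),\qquad
\cR[W]=-\frac{W'}{r^{d-1}}+\frac{r^{2-2d}W^2+w^2}{f}-\mu^2.
\end{equation}
The Wronskian $Z=p(X'\phi_0-X\phi_0')$ obeys
\begin{equation}\label{eq:Z}
Z'=r^{d-1}\cR\,X\phi_0,\qquad \left(\frac{\phi_0}{X}\right)'=-\frac{Z}{pX^2}.
\end{equation}
At infinity, $Z=c\,r^{d-s-\Delta}[\Delta-s+O(r^{-2})]$ with $c>0$. Thus $Z$ is eventually positive if $s<\Delta$, and it tends to zero if $s=\Delta$. Combining this with Eq.~\eqref{eq:node} gives two tests.

\medskip\noindent
(A) \emph{If $s\leq\Delta$ and $\cR\leq0$ everywhere, the black hole is stable.}
Otherwise let $r_1$ be the largest zero of $\phi_0$. Then $Z$ is non-increasing on $(r_1,\infty)$, so $Z(r_1)\geq0$. But $Z(r_1)=-pX\phi_0'(r_1)<0$.

\medskip\noindent
(B) \emph{If $s=\Delta$, $\cR>0$ everywhere, and $\int\dd r/(pX^2)$ diverges at $r_+$, the black hole is unstable.}
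Otherwise $\phi_0>0$, and $Z$ increases strictly to zero. Then $Z\leq-c<0$ near $r_+$. The second relation in Eq.~\eqref{eq:Z} forces $\phi_0/X\to-\infty$ as $r\to r_+$, a contradiction.

\medskip
Test (A) also implies monotonicity. On a stable background, $W=-p\phi_0'/\phi_0$ has $s=\Delta$ and $\cR=0$. Keep this $W$ and $r_+$ fixed. Lowering $\ee$ lowers $\cR$. For $\eta=+1$, lowering $\cU$ also lowers $\cR$, since it raises $f$ and lowers $w$. Stability is therefore preserved under both changes. Instability is an open condition, because zeros of $\phi_0$ are simple.

Each extremal black hole consequently has a critical coupling $\ee_c\geq0$, and it is unstable exactly for $\ee>\ee_c$. For $\eta=+1$ this also controls the nonextremal black holes of the same radius. If $\ee\leq\ee_c$, they are all stable. If $\ee>\ee_c$, they are unstable exactly for $\cU_c<\cU\leq\cU_{\rm ext}$, with some $\cU_c<\cU_{\rm ext}$.

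If $\nu^2<0$, every nonzero real static solution oscillates infinitely often near the extremal horizon. Hence
\begin{equation}\label{eq:BFsuff}
\ee^2>B(\sigma)\quad\Longrightarrow\quad\text{the extremal black hole is unstable}.
\end{equation}
All sufficiently near-extremal black holes are then unstable too. This answers the question left open in \cite{Zheng}.

The remaining results come from the single family
\begin{equation}\label{eq:Ws}
W_s=s\,(r^d-r_+^d).
\end{equation}
It is suggested by the supersymmetric geometry $f=r^2+(1-q/r)^2$ \cite{Romans}, on which $W=\Delta r^3$ solves $\cR=0$ exactly when $w=\Delta(1-q/r)$. On an extremal black hole, Eqs.~\eqref{eq:Ph} and \eqref{eq:R} give
\begin{equation}\label{eq:key}
\begin{gathered}
P\,\cR[W_s]=\ee^2\cU^2-\Gamma_s(y),\\
\Gamma_s(y)=(\Delta-s)(\Delta+s-d)\,P(y)+s^2\left[k-uh(y)\right].
\end{gathered}
\end{equation}
Here we used $\mu^2-s(s-d)=(\Delta-s)(\Delta+s-d)$. We will take $s=\min\{\sigma,\Delta\}$.

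\subsection{Planar, hyperbolic, and large spherical horizons}

Let $\Delta\geq d/2$ and $\sigma\leq\Delta$. Suppose that the local condition $\ee^2\leq B(\sigma)$ holds. Then $d\sigma+2\mu^2>0$. If $\Delta<d$, this gives $\sigma>2\Delta(d-\Delta)/d\geq d-\Delta$. If $\Delta\geq d$, the inequality $\sigma>d-\Delta$ is immediate.

The coefficient of $P$ in $\Gamma_\sigma$ is therefore non-negative. Since $P$ decreases and $h$ increases, $\Gamma_\sigma$ is smallest at $y=1$. By Eq.~\eqref{eq:horizon},
\begin{equation}
\Gamma_\sigma(1)=P(1)\left(\mu^2+\frac{d\sigma}{2}\right)=\cU^2B(\sigma)\geq\ee^2\cU^2.
\end{equation}
Test (A) applies. Together with Eq.~\eqref{eq:BFsuff}, this proves
\begin{equation}\label{eq:large}
\boxed{\ee_c^2=\max\{0,B(\sigma)\}\qquad(\Delta\geq d/2,\ \sigma\leq\Delta).}
\end{equation}
The local test is thus globally exact for all planar and hyperbolic horizons, including the outer ModAMax branch. For spherical horizons it is exact whenever
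\begin{equation}\label{eq:radius}
\frac{r_+^2}{l^2}\geq\frac{(d-2)^2}{d(2\Delta-d+1)}.
\end{equation}
The right side is $1/[6(\Delta-1)]$ for $d=3$. For $d=4$ it is $1/(2\Delta-3)$, so the range contains the range $r_+\geq l$ of \cite{DMRS,DFMMMS}.

\subsection{Small spherical horizons}

Let $k=1$ and $\sigma\geq\Delta$, in either quantization. Now $\Gamma_\Delta=\Delta^2[1-uh(y)]$. Test (A) gives stability when $\ee^2\cU^2\leq\Delta^2[1-uh(1)]$.

If instead $\ee^2\cU^2\geq\Delta^2$, then $P\cR[W_\Delta]\geq\Delta^2uh>0$. Near the horizon,
\begin{equation}
\frac{W_\Delta}{p}=\frac{\Delta}{2\sigma(r-r_+)}+O(1),\qquad pX^2\sim c\,(r-r_+)^{2-\Delta/\sigma}.
\end{equation}
The integral in test (B) diverges because $\Delta\leq\sigma$, so the black hole is unstable. Using Eqs.~\eqref{eq:sigma} and \eqref{eq:horizon}, the two bounds become
\begin{equation}\label{eq:small}
\boxed{\Delta^2\,\frac{2\sigma-d}{2\sigma-1}\leq\ee_c^2<\Delta^2\,\frac{2\sigma-d+1}{2\sigma-1}\qquad(k=1,\ \sigma\geq\Delta).}
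\end{equation}
For $d=3$ this reads
\begin{equation}
\Delta^2\,\frac{1-3u}{1+3u}\leq\ee_c^2<\frac{\Delta^2}{1+3u}.
\end{equation}
In particular, $\ee_c<\Delta$ throughout this range, and $\ee_c\to\Delta$ as $r_+\to0$. Since $B(\sigma)\to\infty$ in that limit, the local test misses the instability of sufficiently small black holes.

At $\sigma=\Delta$ the lower bound in Eq.~\eqref{eq:small} coincides with the local threshold,
\begin{equation}\label{eq:match}
B(\Delta)=\Delta^2\,\frac{2\Delta-d}{2\Delta-1}<\Delta^2.
\end{equation}
This matching is what makes the next two results sharp.

\subsection{The charge that destabilizes every extremal black hole}

Take $k=1$ and $\Delta\geq d/2$, so that $\sigma_0<\Delta$. The planar threshold is
\begin{equation}
B_\infty\equiv B(\sigma_0)=\frac{d-1}{d-2}\left[\Delta(\Delta-d)+\frac{d(d-1)}{4}\right].
\end{equation}
If $\ee<\Delta$, sufficiently small extremal black holes are stable by Eq.~\eqref{eq:small}.

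Suppose that $\ee\geq\Delta$. All extremal black holes with $\sigma\geq\Delta$ are unstable by Eq.~\eqref{eq:small}. For $\sigma\leq\Delta$, Eq.~\eqref{eq:large} makes instability equivalent to
\begin{equation}\label{eq:quadratic}
(2\sigma-1)\left[B(\sigma)-\ee^2\right]=d\sigma^2-2(\ee^2-\mu^2)\sigma+\ee^2<0.
\end{equation}
By Eq.~\eqref{eq:match}, this convex quadratic is negative at $\sigma=\Delta$. Its roots therefore satisfy $\sigma_-<\Delta<\sigma_+$. The unstable extremal spherical black holes are exactly those with
\begin{equation}\label{eq:sigmaminus}
\sigma>\sigma_-=\frac{\ee^2-\mu^2-\sqrt{(\ee^2-\mu^2)^2-d\,\ee^2}}{d}.
\end{equation}
This covers every $\sigma>\sigma_0$ precisely when $\sigma_-\leq\sigma_0$. Since $\sigma_0<\sigma_+$, that means that the quadratic is non-positive at $\sigma_0$, or $\ee^2\geq B_\infty$. We have proved
\begin{equation}\label{eq:all}
\boxed{\begin{gathered}
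\text{every extremal spherical black hole is unstable}\\
\iff\ \ee^2\geq\max\{\Delta^2,B_\infty\}.
\end{gathered}}
\end{equation}
The equality case is included. The maximum is $\Delta^2$ for $\Delta\leq\Delta_*$ and $B_\infty$ for $\Delta\geq\Delta_*$, where
\begin{equation}
\Delta_*=\frac{d-1}{2}\left[d+\sqrt{d(d-1)}\right].
\end{equation}
This equals $3+\sqrt6$ in AdS$_4$ and $6+3\sqrt3$ in AdS$_5$.

In alternative quantization the corresponding condition is simply $\ee\geq\Delta$. Equation~\eqref{eq:small} gives necessity, and it gives sufficiency for $\sigma\geq\Delta$. For $\sigma<\Delta<d/2$ one has $d\sigma+2\mu^2<\Delta(2\Delta-d)<0$, so Eq.~\eqref{eq:BFsuff} applies.

\subsection{The charge below which every black hole is stable}

Again take $k=1$ and $\Delta\geq d/2$, and allow any temperature with $\eta=+1$. By monotonicity in $\cU$, all these black holes are stable exactly when all the extremal ones are. The lower bound in Eq.~\eqref{eq:small} increases with $\sigma$ and starts at $B(\Delta)$. The condition is therefore $\ee^2\leq B_{\min}$, where $B_{\min}$ is the minimum of $B$ on $[\sigma_0,\Delta]$.

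The derivative of $B$ is
\begin{equation}
\frac{\dd B}{\dd\sigma}=\frac{2\left[d\sigma(\sigma-1)-\mu^2\right]}{(2\sigma-1)^2}.
\end{equation}
The square bracket increases on this interval and equals $(d-1)\Delta^2>0$ at its right end. If the bracket is non-negative at $\sigma_0$, the minimum is $B_\infty$. Otherwise the minimum lies at $\sigma_m=\frac12+\sqrt{\frac14+\mu^2/d}$, where $B=d\sigma_m^2$. Hence
\begin{equation}\label{eq:none}
\boxed{\begin{gathered}
\text{every spherical black hole is stable}\iff\ee^2\leq B_{\min},\\[2pt]
B_{\min}=\begin{cases}
B_\infty,&\mu^2\leq\frac14d(d-1)(d-3),\\[2pt]
\mu^2+\frac d2+\sqrt{d\mu^2+\frac{d^2}{4}},&\mu^2>\frac14d(d-1)(d-3).
\end{cases}
\end{gathered}}
\end{equation}
If $B_{\min}\leq0$, every nonzero coupling destabilizes some black hole.

In the second case $B_{\min}$ is strictly smaller than both $\Delta^2$ and $B_\infty$. For $B_{\min}<\ee^2<\min\{\Delta^2,B_\infty\}$, very small and very large black holes are stable, while some of intermediate size are not. Neither limiting calculation detects this window. In four dimensions it exists for every $\mu^2>0$.

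\subsection{Benchmarks and limiting cases}

Table~\ref{tab:cases} lists exact values. For a massless field in AdS$_4$, the normalization $e^2=\ee^2/2$ turns the two thresholds into the values $3/2$ and $9/2$ of \cite{DM}. In AdS$_5$, the normalization $e^2=2\ee^2/3$ gives the values $3$ and $32/3$ of \cite{Basu,DFMMMS}. The stability boundaries inferred in those works are thereby proved.

\begin{table}[ht]
\centering\small
\caption{Exact thresholds for spherical horizons in standard quantization.}
\label{tab:cases}
\begin{tabular}{cccccc}
\toprule
$d$&$\Delta$&$\Delta^2$&$B_\infty$&All stable&All extremal unstable\\
\midrule
3&2&4&$-1$&never&$\ee^2\geq4$\\
3&3&9&3&$\ee^2\leq3$&$\ee^2\geq9$\\
3&6&36&39&$\ee^2\leq27$&$\ee^2\geq39$\\
4&4&16&$9/2$&$\ee^2\leq9/2$&$\ee^2\geq16$\\
\bottomrule
\end{tabular}
\end{table}

For $d=3$ and $\Delta=6$, the first black hole to become unstable as $\ee$ increases is the extremal one with $r_+^2=l^2/12$. For $d=3$ and $\ee=\Delta=3$, the extremal black hole with $r_+^2=l^2/30$ has $B=108/11>9$. It passes the local test but has a growing mode.

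The benchmark probe of \cite{GPS} has $\mu=0.2$ and $\ee^2=e^{-1/2}$. Its three backgrounds have $\sigma<3/2<\Delta$ and satisfy the local bound. By Eq.~\eqref{eq:large}, none of them has a growing scalar mode in any harmonic.

\section{What follows for the Weak Gravity Conjecture?}\label{sec:wgc}

Suppose that the WGC is read as the demand that a given minimally coupled scalar destabilize every extremal electric spherical black hole. For ModMax theory in standard quantization, Eqs.~\eqref{eq:dictionary} and \eqref{eq:all} show that this demand is equivalent to
\begin{equation}\label{eq:WGC}
e^{-\gamma}e_\Phi^2l^2\geq
\begin{cases}
\Delta^2,&\frac32\leq\Delta\leq3+\sqrt6,\\
2\Delta^2-6\Delta+3,&\Delta\geq3+\sqrt6.
\end{cases}
\end{equation}
The parameter $\gamma$ enters only through the canonical coupling, in agreement with the normalization analysis of \cite{GPS}.

The result fixes the range of validity of the earlier proposals. The small-black-hole bound $\ee\geq\Delta$ \cite{NN,CHS} guarantees instability at all radii exactly when $\Delta\leq\Delta_*$. The planar bound \cite{DH} does so exactly when $\Delta\geq\Delta_*$. For heavy fields, Eq.~\eqref{eq:all} tends to $\ee^2\geq\frac{d-1}{d-2}\mu^2l^2$, the bound proposed in \cite{LMS}. The shifted AdS$_5$ condition $\ee\geq\Delta-2$ considered in \cite{NN} does not suffice for small black holes, by Eq.~\eqref{eq:small}.

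For a minimally coupled field with the BPS value $\ee=\Delta$, Eq.~\eqref{eq:sigmaminus} gives $\sigma_-=\Delta(1-\sqrt{1-1/d})$. Such a field destabilizes all extremal spherical black holes if $\Delta\leq\Delta_*$. Otherwise it destabilizes exactly those below the radius corresponding to $\sigma_-$.

Several minimally coupled scalars decouple at linear order, so one species obeying Eq.~\eqref{eq:all} is always sufficient. It is also necessary for a finite spectrum whose dimensions all lie in $[d/2,\Delta_*]$, or all in $[\Delta_*,\infty)$. If every species failed the bound, all sufficiently small extremal black holes would be stable in the first case, and all sufficiently large ones in the second.

\section{Conclusions}\label{sec:conclusion}

We have replaced the local charged-probe diagnostic for topological ModMax--AdS black holes by a global criterion. A static node is equivalent to a growing mode, even on an exactly extremal horizon. In standard quantization the local BF bound is the exact threshold whenever $\sigma\leq\Delta$, which includes all planar and hyperbolic horizons.

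For smaller spherical horizons we have bounded the critical coupling on both sides without finding it in closed form. These bounds suffice to determine both extremes over all sizes exactly. Equation~\eqref{eq:all} gives the charge needed to destabilize every extremal spherical black hole, and Eq.~\eqref{eq:none} gives the charge needed to destabilize at least one. Both hold for Reissner--Nordstr\"om--AdS in every dimension $d+1\geq4$.

Our stability statements concern growing modes of a minimally coupled scalar. They do not address coupled metric--gauge perturbations, fermionic channels, or the nonlinear endpoint. Equation~\eqref{eq:WGC} is an exact test for a given scalar; whether an ultraviolet completion must contain such a field remains the content of the conjecture.

\begin{thebibliography}{99}
\bibitem{AHMV} N.~Arkani-Hamed, L.~Motl, A.~Nicolis, C.~Vafa, The string landscape, black holes and gravity as the weakest force, arXiv:hep-th/0601001.
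\bibitem{Gubser} S.~S.~Gubser, Breaking an Abelian gauge symmetry near a black hole horizon, arXiv:0801.2977.
\bibitem{HHH} S.~A.~Hartnoll, C.~P.~Herzog, G.~T.~Horowitz, Holographic superconductors, arXiv:0810.1563.
\bibitem{DH} F.~Denef, S.~A.~Hartnoll, Landscape of superconducting membranes, arXiv:0901.1160.
\bibitem{GPS} S.~Noori Gashti, B.~Pourhassan, S.~Soroushfar, Topological ModMax--AdS black holes: extremality, charge normalization, and limits of WGC diagnostics, arXiv preprint (October 2026).
\bibitem{Bandos} I.~Bandos, K.~Lechner, D.~Sorokin, P.~K.~Townsend, A non-linear duality-invariant conformal extension of Maxwell's equations, arXiv:2007.09092.
\bibitem{BF} P.~Breitenlohner, D.~Z.~Freedman, Stability in gauged extended supergravity, Annals Phys.\ 144 (1982) 249.
\bibitem{Basu} P.~Basu et al., Small hairy black holes in global AdS spacetime, arXiv:1003.3232.
\bibitem{DM} \'O.~J.~C.~Dias, R.~Masachs, Hairy black holes and the endpoint of AdS$_4$ charged superradiance, arXiv:1610.03496.
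\bibitem{CHS} T.~Crisford, G.~T.~Horowitz, J.~E.~Santos, Testing the weak gravity--cosmic censorship connection, arXiv:1709.07880.
\bibitem{DMRS} \'O.~J.~C.~Dias, R.~Monteiro, H.~S.~Reall, J.~E.~Santos, A scalar field condensation instability of rotating anti-de Sitter black holes, arXiv:1007.3745.
\bibitem{DFMMMS} \'O.~J.~C.~Dias, P.~Figueras, S.~Minwalla, P.~Mitra, R.~Monteiro, J.~E.~Santos, Hairy black holes and solitons in global AdS$_5$, arXiv:1112.4447.
\bibitem{NN} Y.~Nakayama, Y.~Nomura, Weak gravity conjecture in AdS/CFT, arXiv:1509.01647.
\bibitem{LMS} P.~Lin, A.~Mininno, G.~Shiu, Formulating the weak gravity conjecture in AdS space, arXiv:2503.05862; Expanding the weak gravity conjecture in AdS space, arXiv:2511.21809.
\bibitem{DR} M.~Durkee, H.~S.~Reall, Perturbations of near-horizon geometries and instabilities of Myers--Perry black holes, arXiv:1012.4805.
\bibitem{HI} S.~Hollands, A.~Ishibashi, Instabilities of extremal rotating black holes in higher dimensions, arXiv:1408.0801.
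\bibitem{LMT} X.-L.~Liu, Z.~Miao, Y.~Tang, Near-horizon BF bounds for the $t^+$ KK tower on extremal AdS$_5$ black holes, arXiv:2610.37908.
\bibitem{FLMV} T.~Faulkner, H.~Liu, J.~McGreevy, D.~Vegh, Emergent quantum criticality, Fermi surfaces, and AdS$_2$, arXiv:0907.2694.
\bibitem{Zheng} W.~Zheng, Exponentially-growing mode instability on the Reissner--Nordstr\"om-anti-de-Sitter black holes, arXiv:2410.04750.
\bibitem{CEJM} A.~Chamblin, R.~Emparan, C.~V.~Johnson, R.~C.~Myers, Charged AdS black holes and catastrophic holography, arXiv:hep-th/9902170.
\bibitem{IK} A.~Ishibashi, H.~Kodama, Stability of higher-dimensional Schwarzschild black holes, arXiv:hep-th/0305185.
\bibitem{HW} G.~Holzegel, C.~Warnick, Boundedness and growth for the massive wave equation on asymptotically anti-de Sitter black holes, arXiv:1209.3308.
\bibitem{Romans} L.~J.~Romans, Supersymmetric, cold and lukewarm black holes in cosmological Einstein--Maxwell theory, arXiv:hep-th/9203018.
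\end{thebibliography}

\end{document}
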